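# The sharp bound on the average distance from the Fermat–Weber center of a planar convex body

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

For a convex body in the plane, we show that the average distance from the centroid to the points of the body is at most one third of the diameter, with equality only for disks. This settles the conjectured upper bound on the average distance from the Fermat–Weber center, for which the best earlier constant known to us is 0.3444. We also show that balls stop being extremal in high dimensions. Their ratio is always below 1/2, while we construct bodies whose ratio tends to at least $\sqrt3/\pi\approx0.551$. The planar bound comes from a stronger statement:

*In a planar convex body of diameter $\Delta$, the average squared distance from the centroid is at most $\Delta^2/8$.*

For a convex polygon, a point meeting both bounds can be found in linear time.

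## 2 Introduction

The Fermat–Weber problem asks for a point that minimizes the sum of the distances to given points, that is, for the center of the shortest star. It is a basic problem of facility location. Worst-case ratios for stars on finite sets were studied by Fekete and Meijer [6] and by Dumitrescu, Tóth and Xu [5].

In the continuous version, the given points fill a convex body $K\subset\mathbb R^d$, meaning a compact convex set with nonempty interior. Let
$$\mu(K)=\min_v\frac1{\operatorname{vol}(K)}\int_K|x-v|\,dx .$$
A minimizing point is called a Fermat–Weber center of $K$. We write $\Delta(K)$ for the diameter and $c_d$ for the supremum of $\mu(K)/\Delta(K)$ over convex bodies in $\mathbb R^d$. A ball gives $c_d\ge d/(2d+2)$. This is an equality for $d=1$, so the first case of interest is the plane.

Carmi, Har-Peled and Katz [3] proved that $\mu(K)\ge\Delta(K)/7$ in the plane and conjectured that the best constant is $1/6$. Dumitrescu, Jiang and Tóth [4] confirmed this.

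In the other direction, the conjecture is that the disk is the worst case, so that $c_2=1/3$ (see [1, 4]). Abu-Affash and Katz [1] proved $c_2\le 2/(3\sqrt3)\approx0.3849$. Dumitrescu, Jiang and Tóth [4] lowered this to $2(4-\sqrt3)/13<0.3490$ and proved the conjecture for centrally symmetric bodies. Tan and Jiang [10] obtained $c_2<0.3444$.

We prove that $c_2=1/3$ and that only disks attain this value.

Our plan loosely resembles Zbarsky's comparison of paths with stars [12]. He describes a configuration by its distances from a special point and averages until only inequalities among those distances remain. He then chooses which estimate to apply according to the distances. We need no induction, and our proof has three steps:

1. Replace distances by squared distances, using the Cauchy–Schwarz inequality with weights that are exact for the extremal configuration. This is the mechanism of the bound of Young [11] that is used in [12].
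2. Describe the body by the distances from a special point $v$ to its supporting lines, and average over opposite directions. What remains is an inequality in two numbers.
3. Choose $v$ according to the widths of the body, or use a different estimate if some width is small.

The averaging relies on Fourier series of support functions, a method due to Hurwitz [7]. We apply it to the square of the support function, and this determines the choice of $v$.

We also construct bodies showing that $c_d>1/2$ for all $d\ge10^4$ and that $\liminf_{d\to\infty}c_d\ge\sqrt3/\pi$. Thus the planar theorem does not extend to all dimensions. We do not determine $c_d$ for any $d\ge3$.

Section 3 fixes notation and states the classical facts we need. Sections 4 and 5 prove that $c_2=1/3$, Section 6 gives the algorithm, and Section 7 gives the construction.

## 3 Preliminaries

Through Section 5, $K$ is a planar convex body, scaled so that $\Delta(K)=2$. Let $A$ be its area and $z$ its centroid. For any point $v$, put
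$$I(v)=\int_K|x-v|^2\,dx .$$
Expanding the square gives
$$I(v)=I(z)+A|v-z|^2\ge I(z).\tag{1}$$

Let $u(\theta)=(\cos\theta,\sin\theta)$. Integrals without limits are over $0\le\theta\le2\pi$, and $t_+$ means $\max(t,0)$. The support function of $K$ with respect to $v$ is
$$h(\theta)=\max_{x\in K}\langle x-v,u(\theta)\rangle .$$
It is Lipschitz. For every $v$, whether or not it lies in $K$,
$$2A=\int\left(h^2-h'^2\right),\qquad 4I(v)=\int\left(h^4-2h^2h'^2-\tfrac13h'^4\right).\tag{2}$$
These identities are derived in Appendix A.

Write $h=a+b$, where
$$a(\theta)=\frac{h(\theta)+h(\theta+\pi)}2,\qquad b(\theta)=\frac{h(\theta)-h(\theta+\pi)}2 .$$
Adding $\pi$ to $\theta$ preserves $a$ and changes the sign of $b$. The number $2a(\theta)$ is the width of $K$ in direction $u(\theta)$. In particular, $a$ does not depend on $v$, and $0<a\le1$.

We use two classical inequalities.

**Wirtinger's inequality.** If $f$ is Lipschitz, $f(\theta+\pi)=-f(\theta)$, and $\int fu=0$, then
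$$\int f'^2\ge9\int f^2.\tag{3}$$
Indeed, the Fourier series of $f$ contains only the frequencies $3,5,7,\ldots$, so (3) follows from Parseval's identity.

**Minkowski's centroid inequality** (see [2]). The distance from the centroid of a planar convex body to any supporting line is at least one third of the width perpendicular to that line. In our notation,
$$|b|\le a/3\qquad\text{when }v=z.\tag{4}$$

## 4 Main proof of upper bound on $c_2$

The bound rests on the following claim.

**Claim 1.** $I(z)\le A/2$, with equality only if $K$ is a disk.

To see that this suffices, let $\rho(\theta)$ be the distance from $z$ to the boundary of $K$ in direction $u(\theta)$. In polar coordinates, $\int\rho^2=2A$ and $\int\rho^4=4I(z)$. The Cauchy–Schwarz inequality and Claim 1 give
$$\int_K|x-z|\,dx=\frac13\int\rho^3\le\frac13\sqrt{\int\rho^2}\sqrt{\int\rho^4}=\frac13\sqrt{8A\,I(z)}\le\frac23A .$$
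Hence $\mu(K)\le2/3=\Delta(K)/3$, and the inequality is strict unless $K$ is a disk. A disk gives equality, because its center is a Fermat–Weber center by symmetry and convexity. So $c_2=1/3$.

By (1), we may prove Claim 1 by bounding $I(v)$ at any convenient point $v$. Call $K$ *wide* if all its widths are at least $\sqrt2$, and *narrow* otherwise.

### 4.1 Wide bodies, given $v$

Suppose that $K$ is wide, so that
$$\tfrac12\le a^2\le1.\tag{5}$$
For now, let $v$ be any point for which
$$\int ab\,u=0\qquad\text{and}\qquad |b(\theta)|\le1\ \text{ for all }\theta.\tag{6}$$
Section 5 produces such a point. We will show that $8A-16I(v)\ge0$.

#### 4.1.1 Removing the derivatives

Let $g=h^2$, so that $g'^2=4h^2h'^2$. By (2),
$$
\begin{aligned}
8A-16I(v)&=4\int\left(h^2-h^4+(2h^2-1)h'^2+\tfrac13h'^4\right)\\
&=\int\left(g'^2+4g(1-g)+4(g-1)h'^2+\tfrac43h'^4\right).
\end{aligned}
$$
Where $g\ge1$, the last two terms are nonnegative. Where $g<1$, we complete the square:
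$$4(g-1)h'^2+\tfrac43h'^4=\tfrac13\left(2h'^2-3(1-g)\right)^2-3(1-g)^2 .$$
In both cases, the sum of these two terms is at least $-3(1-g)^2+3(g-1)_+^2$. Set
$$p(t)=4t(1-t)-3(1-t)^2=(1-t)(7t-3).$$
Then
$$8A-16I(v)\ge\int\left(g'^2+p(g)+3(g-1)_+^2\right).\tag{7}$$

Now $g=(a^2+b^2)+2ab$. Adding $\pi$ to $\theta$ preserves the first summand and changes the sign of the second, so their derivatives are orthogonal in $L^2$. By (6), inequality (3) applies to $f=2ab$. Therefore
$$\int g'^2\ge\int\left((2ab)'\right)^2\ge36\int a^2b^2.\tag{8}$$

#### 4.1.2 Averaging over opposite directions

The values of $g$ at $\theta$ and $\theta+\pi$ are $a^2+b^2\pm2ab$. Since $p$ is quadratic with leading coefficient $-7$, the average of $p(g)$ over these two directions is
$$p(a^2+b^2)-28a^2b^2 .$$
One of the two values of $g$ is $(a+|b|)^2$. Hence the average of $3(g-1)_+^2$ is at least $\frac32\left((a+|b|)^2-1\right)_+^2$.

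Direct expansion gives
$$p(a^2+b^2)+8a^2b^2=p(a^2)+b^2(10-6a^2-7b^2).$$
Combining these facts with (7) and (8), we obtain
$$8A-16I(v)\ge\int F(a,b),\tag{9}$$
where
$$F(a,b)=(1-a^2)(7a^2-3)+b^2(10-6a^2-7b^2)+\tfrac32\left((a+|b|)^2-1\right)_+^2 .$$

It remains to bound this function of two numbers. By (5), its first term is at least $\frac12(1-a^2)$ and its second term is at least $b^2(4-7b^2)$. By (6), there are two cases.

- If $b^2\le\frac12$, the second term is at least $\frac12b^2$ and the third is nonnegative.
- If $\frac12<b^2\le1$, then $2a|b|\ge1$, so $(a+|b|)^2-1\ge\frac12+b^2\ge\frac32b^2$. The second and third terms then add up to at least
$$b^2(4-7b^2)+\tfrac{27}8b^4=b^2\left(4-\tfrac{29}8b^2\right)\ge\tfrac38b^2 .$$

Thus (9) yields
$$8A-16I(v)\ge\int\left(\tfrac12(1-a^2)+\tfrac38b^2\right)\ge0 .$$
By (1), $I(z)\le I(v)\le A/2$. If $I(z)=A/2$, then the continuous functions $a$ and $b$ satisfy $a\equiv1$ and $b\equiv0$. In that case $h\equiv1$, and $K$ is a disk.

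### 4.2 Narrow bodies

Suppose that $K$ is narrow. It then has a circumscribed rectangle with side lengths $w_1<\sqrt2$ and $w_2\le2$. Use coordinates parallel to the sides, with the origin $v$ at the center of the rectangle.

For $|t|\le w_1/2$, let $\ell(t)$ be the length of the chord of $K$ on the line $x_1=t$. Since $K$ is convex, $\ell$ is concave. So $s(t)=\ell(t)+\ell(-t)$ is even and concave, and hence nonincreasing on $[0,w_1/2]$. Since $t^2$ is increasing there, Chebyshev's integral inequality gives
$$\int_Kx_1^2\,dx=\int_0^{w_1/2}t^2s(t)\,dt\le\frac{w_1^2}{12}\int_0^{w_1/2}s(t)\,dt=\frac{w_1^2}{12}A .$$
The same argument applies to $x_2$. Therefore
$$I(z)\le I(v)\le\frac{w_1^2+w_2^2}{12}A<\frac A2 .$$

## 5 Choosing $v$

We must still find a point satisfying (6) when $K$ is wide. Let $b_0$ be the function $b$ taken with respect to the centroid. By (4), $|b_0|\le1/3$.

For $v=z+y$ we have $b=b_0-\langle y,u\rangle$. The first condition in (6) therefore reads
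$$\int a\,\langle y,u\rangle\,u=\int a\,b_0\,u.\tag{10}$$
This is a system of two linear equations for $y$. Its matrix $\int a\,uu^{T}$ is positive definite, so there is a solution.

Take the inner product of (10) with $y$. Using $1/\sqrt2\le a\le1$, we get
$$\frac\pi{\sqrt2}|y|^2\le\int a\langle y,u\rangle^2=\int a\,b_0\langle y,u\rangle\le\frac13\int|\langle y,u\rangle|=\frac43|y| .$$
Hence $|y|\le4\sqrt2/(3\pi)<2/3$, and so $|b|\le|b_0|+|y|<1$.

Both conditions in (6) hold. This completes the proof of Claim 1, and with it the proof that $c_2=1/3$. ∎

## 6 Algorithm

The point $v$ is needed only for the analysis, since the bounds hold at the centroid. Given the vertices of a convex polygon in cyclic order, triangulate it from one vertex and average the centroids of the triangles, weighted by area. This takes a linear number of arithmetic operations. The resulting point has average distance at most $\Delta/3$, and average squared distance at most $\Delta^2/8$, to the points of the polygon.

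## 7 Lower bound on $c_d$ in high dimensions

We start from a simplex and cut it down, keeping at least half of its volume while greatly reducing its diameter.

Let $n=d+1$, let $H=\sum_{j=1}^n1/j$, and let $\mathbf 1=(1,\ldots,1)\in\mathbb R^n$. Work in the $d$-dimensional hyperplane $\sum x_i=n$, and define:

1. the simplex $T$, consisting of the points of the hyperplane with all $x_i\ge0$;
2. the point $q\in T$ with coordinates $q_i=\sum_{j=i}^n1/j$;
3. the convex hull $P$ of all points obtained by permuting the coordinates of $q$;
4. the convex set $K=\{x\in T:\operatorname{dist}(x,P)\le\sqrt{2H}\}$.

Let $\bar q$ be $q$ with its coordinates reversed. Appendix B shows that
$$|q-\mathbf 1|^2=n-H,\qquad |q-\bar q|^2<\frac{\pi^2n}3.\tag{11}$$
The diameter of $P$ is attained by two permutations of $q$. By the rearrangement inequality, it equals $|q-\bar q|$. Therefore
$$\Delta(K)\le\pi\sqrt{n/3}+2\sqrt{2H}.\tag{12}$$

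Next, let $X$ be uniformly distributed on $T$. Let $X^*$ be $X$ with its coordinates sorted in decreasing order, and put $X^*_{n+1}=0$. As in [12], we build up the sorted values in stages, first raising all $n$ of them, then the largest $n-1$, and so on. The total added at the stage that raises $j$ coordinates is $Y_j=j(X^*_j-X^*_{j+1})$, and
$$X_i^*=\sum_{j=i}^n\frac{Y_j}j .$$
This is the simplex form of Rényi's representation of order statistics [9].

The map $X^*\mapsto Y$ is a linear bijection from the sorted part of $T$ onto $T$, so $Y$ is uniform on $T$. Each $Y_j$ thus has mean $1$ and variance $(n-1)/(n+1)<1$. The covariances of distinct $Y_j$ are equal by symmetry, and they are negative because $\sum Y_j$ is constant. It follows that $\mathbb EX^*=q$ and
$$\mathbb E|X^*-q|^2\le\sum_{i=1}^n\sum_{j=i}^n\frac1{j^2}=H.\tag{13}$$

If $|X^*-q|\le\sqrt{2H}$, then $X\in K$. Markov's inequality and (13) therefore give $\Pr(X\in K)\ge1/2$. In particular, $K$ is a $d$-dimensional convex body. Conditioned on $X\in K$, the point $X$ is uniform on $K$, and
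$$\mathbb E\left[\,|X^*-q|\ \middle|\ X\in K\right]\le\sqrt{\frac{\mathbb E|X^*-q|^2}{\Pr(X\in K)}}\le\sqrt{2H}.$$

The average distance from $v$ to $K$ is a convex function of $v$, and permuting the coordinates of $v$ does not change it. So its minimum on the hyperplane is attained at $\mathbf 1$. Since
$$|X-\mathbf 1|=|X^*-\mathbf 1|\ge|q-\mathbf 1|-|X^*-q|,$$
we obtain from (11) that
$$\mu(K)\ge\sqrt{n-H}-\sqrt{2H}.\tag{14}$$

Put $\eta=H/n$. Dividing (14) by (12) gives
$$c_d\ge\frac{\sqrt{1-\eta}-\sqrt{2\eta}}{\pi/\sqrt3+2\sqrt{2\eta}} .$$
The number $\eta$ decreases to $0$ as $n$ grows, and it is below $0.001$ for $n\ge10^4$. For such $\eta$ the right side exceeds $0.501$, whereas a ball has ratio $d/(2d+2)<1/2$. So balls are not extremal for any $d\ge10^4$, and
$$\liminf_{d\to\infty}c_d\ge\frac{\sqrt3}\pi\approx0.5513 .$$

## Appendix A. Area and second moment

Take $v$ as the origin. First suppose that $h$ is smooth and $h+h''>0$. The boundary point with outer normal $u$ is $x=hu+h'u'$. Thus $\langle x,u\rangle=h$ and $|x|^2=h^2+h'^2$, and the element of arc length is $(h+h'')\,d\theta$.

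The vector fields $x$ and $|x|^2x$ have divergences $2$ and $4|x|^2$. The divergence theorem, which does not require the origin to lie in $K$, gives
$$2A=\int h(h+h''),\qquad 4I(v)=\int(h^2+h'^2)\,h\,(h+h'').$$
Integration by parts gives
$$\int hh''=-\int h'^2,\qquad\int h^3h''=-3\int h^2h'^2,\qquad\int hh'^2h''=-\frac13\int h'^4 .$$
Substituting these proves (2) in the smooth case.

For general $K$, convolve $h$ with a smooth nonnegative approximate identity on the circle, and add a positive constant tending to $0$. The results are smooth support functions $h_k$ with $h_k+h_k''>0$. They converge uniformly to $h$, so the corresponding areas and second moments converge. Their derivatives are uniformly bounded and converge to $h'$ in $L^4$. Hence (2) passes to the limit.

## Appendix B. Sums for the construction

Counting the indices $i$ at which each term $1/(jl)$ occurs, we find
$$|q|^2=\sum_{j,l=1}^n\frac{\min(j,l)}{jl}=\sum_{m=1}^n\frac{2m-1}m=2n-H .$$
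Since $\sum q_i=n$, this gives $|q-\mathbf 1|^2=n-H$.

In the same way, with $j$ and $l$ ranging over $1,\ldots,n$,
$$\langle q,\bar q\rangle=\sum_{j+l>n}\frac{j+l-n}{jl}=2n-n\sum_{j+l>n}\frac1{jl}.$$
Here we used that each $j$ has exactly $j$ partners $l$ with $j+l>n$.

Let $Z=\sum_{j=1}^n1/j^2$. The identity $\frac1{j(m-j)}=\frac1m\left(\frac1j+\frac1{m-j}\right)$ gives
$$\sum_{j+l\le n}\frac1{jl}=2\sum_{1\le j<m\le n}\frac1{jm}=H^2-Z .$$
The sum over $j+l>n$ is therefore $Z$, and $\langle q,\bar q\rangle=n(2-Z)$. Consequently
$$|q-\bar q|^2=2|q|^2-2\langle q,\bar q\rangle=2nZ-2H<\frac{\pi^2n}3,$$
which proves (11). This is a finite version of the fact that the least possible correlation of two exponential random variables is $1-\pi^2/6$ (see [8]).

## References

[1] A. K. Abu-Affash and M. J. Katz. Improved bounds on the average distance to the Fermat–Weber center of a convex object. *Information Processing Letters* 109 (2009), 329–333.

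[2] T. Bonnesen and W. Fenchel. *Theorie der konvexen Körper.* Springer, 1934.

[3] P. Carmi, S. Har-Peled and M. J. Katz. On the Fermat–Weber center of a convex object. *Computational Geometry* 32 (2005), 188–195.

[4] A. Dumitrescu, M. Jiang and Cs. D. Tóth. New bounds on the average distance from the Fermat–Weber center of a planar convex body. *Discrete Optimization* 8 (2011), 417–427.

[5] A. Dumitrescu, Cs. D. Tóth and G. Xu. On stars and Steiner stars. II. arXiv:0806.4858.

[6] S. P. Fekete and H. Meijer. On minimum stars and maximum matchings. *Discrete & Computational Geometry* 23 (2000), 389–407.

[7] A. Hurwitz. Sur quelques applications géométriques des séries de Fourier. *Annales scientifiques de l'École Normale Supérieure* 19 (1902), 357–408.

[8] P. A. P. Moran. Testing for correlation between non-negative variates. *Biometrika* 54 (1967), 385–394.

[9] A. Rényi. On the theory of order statistics. *Acta Mathematica Academiae Scientiarum Hungaricae* 4 (1953), 191–231.

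[10] X. Tan and B. Jiang. On the upper bound on the average distance from the Fermat–Weber center of a convex body. *Computational Geometry* (2021).

[11] N. E. Young. A bound on the sum of weighted pairwise distances of points constrained to balls. arXiv:1007.0217.

[12] S. Zbarsky. On improved bounds for bounded degree spanning trees for points in arbitrary dimension. *Discrete & Computational Geometry* 51 (2014), 427–437.
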